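\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\rr}{\mathsf r}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Quantum unique ergodicity for matrix valued\\ differential operators
on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

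\begin{document}
\maketitle

\begin{abstract}
We show that on every closed connected Riemannian manifold of dimension at
least two the Laplacian, acting on $\mathbb C^2$-valued functions, is a limit
of selfadjoint elliptic differential operators that are quantum uniquely
ergodic. The coefficients are smooth and converge in $C^\infty$, and nothing is
assumed about the geodesic flow. The operators describe two weakly coupled
waves with slightly different random speeds, so that classical rays branch. We
prove an almost sure bound on their time evolution that is valid for all
multiples of the Ehrenfest time. It forces every semiclassical measure to be
invariant under both branches of the dynamics, and we show that Liouville
measure is the only such measure. Equidistribution follows for all
eigenfunctions, for logarithmic quasimodes and, in time average, for all
initial states of the appropriate energy.
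\end{abstract}

\section*{Introduction}

Quantum ergodicity asserts that almost all eigenfunctions of a quantised
ergodic system equidistribute in phase space. If there are no exceptions one
speaks of quantum unique ergodicity. Rudnick and Sarnak \cite{RS94} conjectured
this property for Laplacians in negative curvature; see \cite{Non26} for a
recent account. The differential operators for which it is known have a special
structure. Lindenstrauss \cite{Lin06} treats Hecke eigenfunctions on arithmetic
surfaces, Morin and Rivi\`ere \cite{MR24} treat magnetic Laplacians on the flat
two-torus, and Charles and Lefeuvre \cite{CL25} treat hyperbolic surfaces at
the energy where the magnetic flow is uniquely ergodic. In a general geometry
Chatterjee and Galkowski \cite{CG16} obtain quantum unique ergodicity by mixing
the eigenfunctions at random, which results in a non-local operator. Our goal
is to prove that every closed manifold carries quantum uniquely ergodic
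\emph{differential} operators. They occur arbitrarily close to the Laplacian of
any given metric, provided that waves are allowed to have two components.

For matrix valued operators Bolte and Glaser \cite{BG04} established an Egorov
theorem and quantum ergodicity when the eigenvalues of the principal symbol
stay apart. Each eigenvalue then generates a classical system of its own. If
that system is ergodic, almost all of those projected eigenvectors whose norms
are not small equidistribute; the norms themselves remain undetermined. When
eigenvalues meet, there need not be a classical flow at all, because rays can
split. For split rays Jakobson, Safarov and Strohmaier \cite{JSS15} proved
quantum ergodicity, again under an ergodicity assumption and for a subsequence
of density one. We shall see that ray splitting can be used to dispense with
both restrictions.

The eigenvalue problems that we consider read
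\[
 \nabla^*\nabla\psi=k^2\begin{pmatrix}\varrho_+&0\\0&\varrho_-\end{pmatrix}\psi,
 \qquad \psi:M\to\mathbb C^2 .
\]
The densities $\varrho_\pm$ are smooth, independent of $k$, close to one, and
equal to one on finitely many small balls. The connection $\nabla$ is close to
the trivial one and couples the two components only inside these balls. A ray
thus travels on one of two sheets, and it may change the sheet whenever it
crosses a ball. The densities contain a small random term.

Our main results are Theorem~\ref{thm:main} and Corollary~\ref{cor:QUE} in
section~\ref{sec:QUE}. They state that almost surely \emph{every} sequence of
eigenfunctions equidistributes on the union of the two energy surfaces. The
same is true for quasimodes with discrepancy $o(\hbar/|\log\hbar|)$, where
$\hbar=1/k$, and for the time average of any state with the appropriate energy
over times much longer than $|\log\hbar|$. The unperturbed geodesic flow may be
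periodic, integrable or of mixed type. For scalar operators the statement about
quasimodes is false, because stable closed geodesics survive perturbation.

The proof has a classical and a quantum part. In section~\ref{sec:rigid} we
show that a measure which is invariant under both branches must be Liouville
measure. Semiclassical measures do not have this invariance a priori, since
waves that arrive at a ball on different sheets can interfere. We exclude such
interference in sections~\ref{sec:rays} and~\ref{sec:long}. First we prove that
a ray of logarithmic length is determined, up to subexponentially many
possibilities, by the times it spends in the cells of a fine partition.
Different rays therefore pick up different random phases. This yields
square-root cancellation in a weighted propagator at any multiple of the
Ehrenfest time. A subharmonicity argument turns the cancellation into an
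estimate for each individual state.

Several ingredients have precedents. Expansions of the propagator into words of
logarithmic length go back to \cite{Ana08}. Averaging over phases is familiar
from quantum graphs \cite{KS99}, and the effect of $\hbar$-dependent random
perturbations on the propagation of given states was studied in
\cite{ER14,IV23}. The subharmonicity argument is modelled on the proof of the
multivariate Golden--Thompson inequality \cite{SBT17} and on its use in
\cite{GLSS18}. Our treatment of recombining rays borrows from prevalence
estimates for periodic orbits \cite{KH07}, from Friedman's tangles \cite{Fri08}
and from Stallings' immersions \cite{Sta83}. Pseudodifferential estimates in
Sobolev spaces of negative order were applied to random diffeomorphisms in
\cite{BFP24,DD25}, and related rigidity theorems are proved in
\cite{BZ26,BEFR26}. The proofs below, however, require only the standard
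pseudodifferential calculus.

\section{Background on matrix valued operators and semiclassical measures}
\label{sec:back}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$.
Given a smooth real one-form $\alpha$ and smooth real functions $V_\pm$ with
$|V_\pm|<1/2$, we put
\begin{equation}\label{eq:H}
 \nabla=\mathrm d+\alpha\mathsf J,\qquad
 \mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \cH=\hbar^2\nabla^*\nabla+V,\qquad V=\diag(V_+,V_-).
\end{equation}
The operator $\cH$ is selfadjoint on $L^2(M)\otimes\mathbb C^2$ and commutes
with complex conjugation. We write $U(t)=e^{-it\cH/\hbar}$, and $P_\pm$ for the
coordinate projections in $\mathbb C^2$.

The connection only enters the lower order symbols. The eigenvalues of the
principal symbol are $\lambda_\sigma=|\xi|^2+V_\sigma$, and we refer to
$\sigma=\pm$ as the \emph{sheet}. They generate flows $\Phi_\sigma^t$ on the
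energy surfaces $\Omega_\sigma=\lambda_\sigma^{-1}(1)$, which preserve the
Liouville measures $L_\sigma=\delta(\lambda_\sigma-1)\,dx\,d\xi$ and are
reversed by $\iota(x,\xi)=(x,-\xi)$. The geodesic flow generated by $|\xi|^2$
is denoted by $\Phi^t$, and its vector field on $S=S^*M$ by $X_0$. Over an open
set on which $V=0$ both sheets coincide with $S$, and so do their flows and
measures. Distances in phase space refer to a fixed $\iota$-invariant
Riemannian metric. The microcanonical mean of a matrix valued symbol is
\begin{equation}\label{eq:mean}
 \mathrm M(a)=\frac{\int a_{++}\,dL_++\int a_{--}\,dL_-}
 {L_+(\Omega_+)+L_-(\Omega_-)} .
\end{equation}

We use the semiclassical calculus of \cite{Zwo12}, with a quantisation $\Op$
that maps hermitian symbols to selfadjoint operators; for matrix valued symbols
see also \cite{BG04}. The class $S_{1/4}$ consists of symbols that lose at most
a factor $\hbar^{-1/4}$ per derivative. Egorov's theorem holds in this class,
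for bounded times, if the generator has a scalar principal symbol. It is
uniform for coefficients in bounded subsets of $C^\infty$, and it can be
differentiated with respect to parameters. Moreover, if $B$ has compact
microsupport, then modulo $O(\hbar^\infty)$ the operator $U(t)B$ depends only
on the coefficients of $\cH$ near the trajectories that issue from this
microsupport. Egorov's theorem therefore applies to $\cH$ in regions where
$V=0$, and to each component separately in regions where $\alpha=0$.

Consider unit vectors $\psi_\hbar$ with
\begin{equation}\label{eq:window}
 \|(\cH-1)\psi_\hbar\|\le2\hbar^{1/2},
\end{equation}
and times $t_\hbar\to\infty$. Along a subsequence there is a measure $\mu$ on
$T^*M$, with values in the non-negative hermitian matrices, such that
\begin{equation}\label{eq:mu}
 \frac1{t_\hbar}\int_0^{t_\hbar}
 \langle U(t)\psi_\hbar,\Op(a)U(t)\psi_\hbar\rangle\,dt
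 \longrightarrow\int\tr(a\,d\mu)
\end{equation}
for all smooth, compactly supported matrix valued symbols $a$.

\begin{lemma}\label{lem:mu}
Every such measure has the following properties.
\begin{itemize}
\item[(i)] $\tr\mu$ has mass one, and $\mu_{\sigma\sigma}$ is supported in
$\Omega_\sigma$.
\item[(ii)] Over $M\setminus\supp\alpha$ the measure $\mu_{\sigma\sigma}$ is
locally invariant under $\Phi_\sigma^t$.
\item[(iii)] Over an open set on which $V=0$, the measure $\mu$ is locally
invariant under $\Phi^t$ combined with conjugation by the parallel transport
of $\nabla$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:window} we have
$(-\hbar^2\Delta+V_\sigma-1)P_\sigma U(t)\psi_\hbar=O(\hbar^{1/2})$, so that
(i) follows from ellipticity. The time average of
$\frac i\hbar[\cH,\Op(a)]$ has norm $O(1/t_\hbar)$. Let $a$ be supported over
the region in question, and in case (ii) let it be a multiple of $P_\sigma$.
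Then this commutator is a pseudodifferential operator whose principal symbol is
the derivative of $a$ along the transport in (ii) or (iii).
\end{proof}

\section{Construction of the Hamiltonians}
\label{sec:model}

The coefficients of $\cH$ are made of a coupling $\alpha_0$, a function $v$
that separates the two sheets, and a random term. We fix $\delta>0$ so small
that $100d\delta$ is less than the injectivity radius, and that the functions
$\dist(\cdot,x)^2$ have positive definite Hessians on the balls
$B(x,100d\delta)$. The coupling is required to be localised in the following
sense.
\begin{itemize}
\item[(H0)] There are $r\in(0,\delta/100)$ and finitely many points $c_i\in M$
with mutual distances at least $20r$ such that, with
$\rr(x)=\min_i\dist(x,c_i)$, the real one-form $\alpha_0$ is supported in
$\{\rr<r\}$.
\end{itemize}
We also regard $\rr$ as a function on phase space. A \emph{chord} is a maximal
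orbit segment of $\Phi^t$ in $S$ that lies over one of the balls $B(c_i,2r)$.
Let $\cO\subset S$ be the union of those chords along which
$\int\alpha_0\ne0$. This is an open set.
\begin{itemize}
\item[(H1)] Every orbit segment of $\Phi^t$ in $S$ of duration $\delta$ meets
$\cO\cap\{\rr<r\}$.
\end{itemize}

Next let $v$ be a smooth real function supported in $\{\rr>2r\}$. Suppose that
$O\subset S$ is open, that $t<t'$, and that $\Phi^t(\overline O)$ and
$\Phi^{t'}(\overline O)$ are contained in $\cO$. Near $\overline O$ the function
$\int_t^{t'}v\circ\Phi^s\,ds$ then Poisson commutes with $|\xi|^2$. Its
Hamiltonian vector field $X$ is therefore tangent to $S$ on $O$. We denote the
lift of $X$ to $T^*O$ by $\tilde X$, and for non-zero covectors $\eta$ we put
$q=\tilde X\log|\eta|$.
\begin{itemize}
\item[(H2)] There are finitely many such triples $(O_i,t_i,t_i')$, with
associated $X_i$ and $q_i$, that have the following property. For every
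$(p,\eta)\in T^*S\setminus0$ with $\eta(X_0)=0$ there is an index $i$ with
$p\in O_i$ and $\eta(X_i)\neq0$, and there is an index $i$ with $p\in O_i$ and
$q_i(p,\eta)\ne0$.
\end{itemize}
These conditions do not restrict the metric. The following is proved in
appendix~\ref{app:exist}.

\begin{lemma}\label{lem:exist}
On every $(M,g)$ there exist $\alpha_0$ and $v$ that fulfil (H0)--(H2).
\end{lemma}

For the random term put $\ell_n=e^{-n/\log n}$, $n\ge3$. For each $n$ choose a
non-negative partition of unity on $M$ with $O(\ell_n^{-d})$ members, such that
the supports have diameter at most $\ell_n$ and bounded overlap, and the
$C^k$-norms are $O(\ell_n^{-k})$. Let $\varphi_{n,j}$ be those members that are
supported in $\{\rr>2r\}$. For large $n$ they add up to one on $\{\rr\ge3r\}$.
Let $(f_1,\dots,f_A)$ be an embedding of $M$ into $\mathbb R^A$, let $f_0=1$,
and define
\begin{equation}\label{eq:W}
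 W_\sigma=\sum_{n\ge3}e^{-n}\sum_{j}\sum_{a=0}^A
 \omega_{\sigma,n,j,a}\,\varphi_{n,j}f_a .
\end{equation}
The coefficients $\omega$ are independent random variables with a common
density $\vartheta^2$, where $\vartheta\in C_0^\infty(-1,1)$ is real. We call
the $n$-th terms of the two series \emph{level $n$}. Every $C^k$-norm of level
$n$ is at most $e^{-n+o(n)}$. All realisations of $W_\pm$ hence lie in one
bounded subset of $C^\infty(M)$, and they vanish on $\{\rr\le2r\}$.

The Hamiltonians to be studied are given by \eqref{eq:H} with
\begin{equation}\label{eq:model}
 \alpha=\ve\alpha_0,\qquad V_+=\ve^2W_+,\qquad V_-=\ve v+\ve^2W_- .
\end{equation}
Here $\ve>0$ is small but independent of $\hbar$. The smallness conditions
imposed on it below do not depend on the realisation of $W_\pm$. To begin with
we require that $|\int\alpha|<\pi/2$ along every chord, and that (H1) also
holds for the flows $\Phi^t_\pm$. By compactness both are true for small $\ve$.

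\section{Measures invariant under both flows}
\label{sec:rigid}

Each of the flows $\Phi_\pm^t$ may have many invariant measures. We now show
that the two flows leave no freedom once the sheets are tied together on $\cO$.
Randomness plays no role in this section.

\begin{prop}\label{prop:rigid}
Let $\ve>0$ be sufficiently small. If $\nu_\pm$ are finite measures on
$\Omega_\pm$ that are invariant under $\Phi_\pm^t$ and agree on $\cO$, then
$\nu_\pm=cL_\pm$ with a common constant $c$.
\end{prop}

\begin{proof}
We identify $\Omega_+$ with $S$ by radial projection. The vector field
$X_0^\ve$ of $\Phi_+^t$ and the measure $L_+$ then converge in $C^\infty$ to
$X_0$ and to Liouville measure on $S$ as $\ve\to0$. On $O_i$ consider the maps
\[
 G_i=\Phi_+^{-t_i'}\circ\Phi_-^{t_i'-t_i}\circ\Phi_+^{t_i}.
\]
For small $\ve$ the two changes of sheet take place in $\cO$. Thus $G_i$
preserves both $\nu_+$ and $L_+$. First order perturbation theory gives
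$G_i=\mathrm{id}+\ve X_i+O(\ve^2)$ in $C^\infty$. Write $\nu_+=(c+u)L_+$, where
the generalised function $u$ has mean zero. Then
\begin{equation}\label{eq:uinv}
 X_0^\ve u=0,\qquad u\circ G_i=u\ \text{ on }O_i,\qquad
 u\in H^{-s}(S)\ \text{ for all }s\ge d .
\end{equation}

By (H2) and compactness there are non-negative $\chi_i\in C_0^\infty(O_i)$ such
that $\sum_i\chi_iq_i^2>0$ on $\{\eta(X_0)=0\}$. The symbols
$b_i=-\chi_iq_i|\eta|^{-2s}$ satisfy
\[
 \sum_i\tilde X_ib_i=|\eta|^{-2s}\sum_i
 \bigl(2s\chi_iq_i^2-\tilde X_i(\chi_iq_i)\bigr).
\]
We fix $s\ge d$ so large that this is positive on $\{\eta(X_0)=0\}$. With
suitable constants we then have, on all of $T^*S\setminus0$,
\begin{equation}\label{eq:pos}
 \sum_i\tilde X_ib_i+C\,\eta(X_0)^2|\eta|^{-2s-2}\ge c'|\eta|^{-2s},\qquad c'>0.
\end{equation}

Let $B_i$ be a classical pseudodifferential operator on $S$ with principal
symbol $b_i$, whose kernel is compactly supported in $O_i\times O_i$. Define
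$B_i^\ve\phi=(B_i(\phi\circ G_i))\circ G_i^{-1}$. With the pairing given by
$L_+$, \eqref{eq:uinv} implies $\langle u,(B_i-B_i^\ve)u\rangle=0$. Conjugation
with a smooth family of diffeomorphisms produces a smooth family of
pseudodifferential operators. Therefore
\[
 \ve^{-1}(B_i-B_i^\ve)=[X_i,B_i]+O(\ve)
\]
as operators from $H^{-s}$ to $H^s$. The commutator has principal symbol
$\tilde X_ib_i$. Since also $\|X_0u\|_{-s-1}\le C\ve\|u\|_{-s}$, G\aa rding's
inequality and \eqref{eq:pos} yield
$\|u\|_{-s}^2\le C\|u\|_{-s-1/2}^2+C\ve\|u\|_{-s}^2$. For small $\ve$ this
means
\begin{equation}\label{eq:compact}
 \|u\|_{-s}\le C\|u\|_{-s-1/2},
\end{equation}
with $C$ independent of $\ve$ and $W_\pm$.

Suppose that $u\ne0$ occurs along a sequence $\ve\to0$, and normalise
$\|u\|_{-s}=1$. By \eqref{eq:compact} and Rellich's theorem a subsequence has a
non-zero weak limit $u_0$, which has mean zero. Testing \eqref{eq:uinv} against
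smooth functions, after dividing the second relation by $\ve$, we find
$X_0u_0=0$, and $X_iu_0=0$ on $O_i$. According to (H2) these vector fields span
the tangent space at every point. As $S$ is connected, $u_0$ is constant, which
is a contradiction.

Hence $\nu_+=cL_+$. The signed measure $\nu_--cL_-$ is invariant and vanishes
on $\cO$. It is zero because every orbit of $\Phi_-^t$ meets $\cO$.
\end{proof}

\section{Dynamics of branching rays}
\label{sec:rays}

The random phase that a wave acquires from level $n$ is determined by the times
which it spends in the supports of the functions $\varphi_{n,j}$. The purpose
of this section is to show that these times nearly determine the ray.

From now on $\ve$ is fixed. We choose radii $r<r_1<\dots<r_7<2r$ and a time
step $\tau>0$ such that any two of the numbers $r,r_1,\dots,r_7,2r$ differ by
more than $100\tau$. Constants may depend on these choices, and $n$ is large.
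Throughout this section $\Phi_\sigma^t$ and $\Omega_\sigma$ refer to the
potential $V^{(n)}$ that is obtained from $V$ by omitting level $n$.

The orbits of $\Phi_\sigma^t$ project to reparametrised geodesics of the metric
$(1-V_\sigma^{(n)})g$. For small $\ve$ they have the following properties.
\begin{itemize}
\item[(G1)] Every orbit segment of duration $\delta$ meets $\{\rr<r\}$, and
$\dist(\cdot,c_i)^2$ is uniformly strictly convex along orbits over
$B(c_i,20\delta)$.
\item[(G2)] Let $p(t)$ and $p'(t)$ be orbit segments of duration at most
$3\delta$ on the same sheet. If the base points of $p(t_1)$ and $p(t_2)$ are
within distance $\rho$ of the projection of $p'$, then $p(t_1)$ is within
distance $C\rho/|t_1-t_2|$ of $p'$ or of $\iota p'$.
\end{itemize}
The second property expresses that the direction of a short geodesic depends on
its end points in a Lipschitz manner, with a constant inversely proportional to
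its length.

\begin{defn}
A \emph{ray} with $T$ steps is a sequence $\gamma=(p_t,\sigma_t)_{0\le t\le T}$
with $p_t\in\Omega_{\sigma_t}$ such that
\[
 \dist(p_{t+1},\Phi^\tau_{\sigma_t}p_t)\le e^{-n/10},\qquad
 \sigma_{t+1}=\sigma_t\ \text{ unless }\ \rr(p_t)\le r_2 .
\]
For $\nu=(\sigma,j,a)$ let $\varphi_\nu=\varphi_{n,j}f_a$. The \emph{occupation
numbers} of $\gamma$ are
\begin{equation}\label{eq:occ}
 N_\nu(\gamma)=\sum_{t<T,\ \sigma_t=\sigma}\ \int_0^\tau
 \varphi_\nu(\Phi_\sigma^sp_t)\,ds .
\end{equation}
\end{defn}

Different rays can have the same occupation numbers, for instance if they
traverse two loops in different orders. We first show that short configurations
with two independent loops are improbable.

Let $\Sigma$ be the set of points in $S$ over $\{\rr<2r\}$ at which the
derivative of $\rr^2$ along the flow vanishes. By convexity this is a
hypersurface transversal to the flow. It is symplectic, $\iota$-invariant,
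independent of the random variables, and of dimension $D=2d-2$. A \emph{chain}
is a finite sequence of points in $\Sigma\cap\{\rr\le r_5\}$, each of which is
obtained from its predecessor either by applying $\iota$, or by following one
of the flows $\Phi_\pm^t$ for a time in $(0,3\delta]$. The orbit segments used
are the \emph{arcs} of the chain. Its \emph{type} is the list of the
operations, with the times rounded to multiples of $\tau$. We put
\[
 m=\lceil\log^2n\rceil .
\]

\begin{defn}
Let $b>0$. An arc $e$ is \emph{isolated} from an arc $e'$ if the two lie on
different sheets, or if all points of $e$ over $\{\rr\ge3r\}$ have distance at
least $e^{-3b}$ from $e'\cup\iota e'$. A \emph{$b$-knot} is a pair of chains,
each with at most $20m$ operations, such that
\begin{itemize}
\item[(i)] both start at the same point $z$ and end within distance $e^{-mb/2}$
of $z$;
\item[(ii)] the first has an arc $e_1$ that is isolated from its other arcs;
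\item[(iii)] the second has an arc $e_2$ that is isolated from all other arcs
of both chains.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:knot}
If $n$ is large and $m^3\le b\le\exp(\log^7m)$, the probability that there
exists a $b$-knot is at most $e^{-mb/2}$.
\end{lemma}

\begin{proof}
Put $\rho=e^{-mb/2}$ and $k=\lceil10b\log b\rceil$. Then
\[
 k<n,\qquad m=o(k),\qquad k=o(mb),\qquad \ell_k\le e^{-9b}.
\]
We condition on all levels except level $k$. The remaining variables form a
vector $\omega$ in a cube of dimension $e^{o(k)}$. Fix two types and a point
$z'$ in a $\rho$-net of $\Sigma\cap\{\rr\le r_5\}$. There are
$e^{O(m)}\rho^{-D}$ such choices.

Suppose that for some $\omega_0$ there is a knot of these types that starts
within distance $\rho$ of $z'$. By transversality, chains persist under changes
of the initial point and of the potential of size $e^{-Cm}$, with first and
second derivatives bounded by $e^{O(m)}$. Hence both chains can be continued to
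the initial point $z'$ and to all $\omega$ in the cube. In a chart centred at
$z'$ their end points define a map $F(\omega)\in\mathbb R^{2D}$ with
\[
 \|dF\|\le e^{-k+o(k)},\qquad \|d^2F\|\le e^{-2k+o(k)} .
\]
A chain is determined by its initial point and its type, since successive
crossings of $\Sigma$ are more than $2\tau$ apart. Every $\omega$ for which
there is a knot with the fixed data therefore satisfies
$|F(\omega)|\le e^{Cm}\rho$. We claim that
\begin{equation}\label{eq:onto}
 |dF(\omega_0)^*\eta|\ge e^{-k-o(k)}\quad\text{for all unit covectors }
 \eta=(\eta_1,\eta_2).
\end{equation}

At $\omega_0$ the arcs $e_1,e_2$ of the chains that start at $z'$ are still
isolated, with $e^{-3b}/2$ in place of $e^{-3b}$. By (G1) each of them crosses
the shell $\{4r\le\rr\le9r\}$. Let $\rho'=ce^{-3b}/m$ with a small constant
$c$, and let $e'$ be an arc on the sheet of $e_i$ from which $e_i$ is isolated.
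By (G2), the times of this crossing at which $e_i$ comes within distance
$\rho'$ of $e'$ in $M$ form a set of diameter $O(c/m)$. There are at most $40m$
arcs $e'$. The crossing thus contains a time interval $I$ of length at least
$c/m$ during which $e_i$ keeps a distance $\rho'$ in $M$ from all of them.

Pull $\eta_i$ back from the end of the $i$-th chain to the end of $e_i$. Let
$Y\in T\Sigma$ be the vector symplectically dual to the result, so that
$|Y|\ge e^{-Cm}|\eta_i|$. Let $J(t)$ be the projection to $M$ of the solution
of the linearised flow along $e_i$ with final value $Y$. If a function $w$
supported in the shell is added to the potential on the sheet of $e_i$, this
arc contributes $\pm\int dw(J(t))\,dt$ to the first variation of the end point,
paired with $\eta_i$. The component $J^\perp$ normal to the curve solves a
linear second order equation with Cauchy data of size comparable to $|Y|$.
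Hence the integral of $|J^\perp|^2$ over the middle half of $I$ is at least
$c|I|^3|Y|^2$.

If $\eta_i\ne0$, choose $w_i$ supported in the $\rho'/2$-tube around the part
of the curve that corresponds to $I$. Let it vanish on the curve and have
gradient $\beta(t)J^\perp(t)/|Y|$ there, where $\beta\ge0$ is a cutoff equal to
one on the middle half of $I$. This can be done with $\|w_i\|_{C^1}\le C$ and
$\|w_i\|_{C^2}\le C/\rho'$. In modulus, the variation of $\eta\cdot F$ caused
by $w_2$ is at least $e^{-Cm}|\eta_2|$, and the one caused by $w_1$ is at least
$e^{-Cm}|\eta_1|-e^{Cm}|\eta_2|$. One of the two is at least $e^{-C'm}$.

Now replace $w_i$ by $\sum_j\varphi_{k,j}l_j$, where $l_j$ is a linear
combination of $f_0,\dots,f_A$ with bounded coefficients that agrees with $w_i$
to first order at a point of $\supp\varphi_{k,j}$. The error in $C^1$ is
$O(\ell_k/\rho')=O(e^{-5b})$. Its effect on the variation is negligible,
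because $b\ge m^3$. The new function is a level $k$ perturbation whose
coefficient vector has norm at most $e^{k+o(k)}$. This proves \eqref{eq:onto}.

By the Cauchy--Binet formula there are $2D$ coordinates of $\omega$ such that
the corresponding square submatrix of $dF(\omega_0)$ has singular values
$e^{-k+o(k)}$. Over the whole cube $dF$ varies by at most $e^{-2k+o(k)}$. Thus
$|F(\omega)-F(\omega')|\ge e^{-2k}|\omega-\omega'|$ whenever $\omega$ and
$\omega'$ differ only in these coordinates. The probability of
$|F|\le e^{Cm}\rho$ is therefore at most $(e^{3k}\rho)^{2D}$. Summation over
the types and over $z'$ gives the bound $e^{7Dk}\rho^D$. This is at most
$\rho$, since $D\ge2$ and $k=o(mb)$.
\end{proof}

We apply the lemma on a sequence of scales. Put
\[
 J=\lceil\log^5m\rceil,\qquad b_j=m^{J+3-j}\quad(0\le j\le J),
\]
and let $\cG_n$ be the event that there is no $b_j$-knot for any $j$. This
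event does not depend on level $n$, and by Lemma~\ref{lem:knot}
\begin{equation}\label{eq:BC}
 \sum_n\mathbb P(\cG_n^c)<\infty .
\end{equation}

\begin{prop}\label{prop:count}
Fix $K\in\mathbb N$ and $\theta>0$, and let $T=Kn$. On $\cG_n$ the following
holds uniformly. Every family of rays with $T$ steps whose occupation numbers
differ pairwise by at most $e^{-n/10}$ can be divided into $e^{o(n)}$ classes,
such that any two rays in one class satisfy
\[
 |\rr(p_t)-\rr(p_t')|\le\theta,\qquad
 \sigma_t=\sigma_t'\ \text{ if }\ \rr(p_t)\ge r_5,
\]
for all $t$ with $C\le t\le T-C$.
\end{prop}

\begin{proof}
We view rays as curves with small jumps. While a ray passes through a ball
$B(c_i,2r)$ it follows a chord up to an error $O(e^{-n/10})$, whether or not it
changes the sheet. With this accuracy the passage determines a point of
$\Sigma$, the point of closest approach. The first and the last passage of a
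ray are disregarded.

\emph{Step 1: all passages are close to a set of $O(T)$ points.} Fix a ray
$\gamma=(p_t,\sigma_t)$ of the family. Let $\cZ$ consist of the points of
$\Sigma$ on the segments $\{\Phi^s_{\sigma_t}p_t:|s|\le\delta\}$, $t\le T$, and
of their images under $\iota$. Then $|\cZ|\le CT$.

Let $\gamma'$ be any ray of the family, and sum $N_\nu(\gamma')$ over all
$\nu=(\sigma,j,0)$ with $N_\nu(\gamma)=0$. The sum is
$O(\ell_n^{-d}e^{-n/10})=o(1)$. It bounds the time that $\gamma'$ spends in
$\{\rr\ge3r\}$ at a distance greater than $\ell_n$, in $M$, from the part of
$\gamma$ on the same sheet. After a passage with closest approach
$\rr\le r_5$, the ray $\gamma'$ makes a full step in the surrounding shell
$\{4r\le\rr\le9r\}$. During at least half of this step it is $\ell_n$-close to
$\gamma$, and a single step of $\gamma$ accounts for a set of times of measure
at least $\tau/2T$. We apply (G2) and follow the flow back to the ball. It
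results that the closest approach lies within distance
\[
 \rho_*=CT\ell_n
\]
of $\cZ$.

\emph{Step 2: flights.} Choose $r_*\in[r_3,r_4]$ at distance at least $c/T$
from all values $\rr(z)$, $z\in\cZ$. For a ray of the family let
$z_0,z_1,\dots\in\cZ$ approximate its successive passages with closest approach
$\rr<r_*$. The sheet can change only during such passages. From one of them to
the next the ray therefore travels on a fixed sheet $s_k$, and by (G1) it does
so for a time at most $2\delta$. We call the triple $(z_k,s_k,z_{k+1})$ a
\emph{flight}, and likewise its reverse $(\iota z_{k+1},s_k,\iota z_k)$.

The orbit of the initial point of a flight arrives within $C\rho_*$ of its
terminal point. At both ends $\rr\le r_*-c/T$, whereas by Step~1 all
intermediate crossings of $\Sigma$ have $\rr\ge r_*+c/2T$. Perturbations much
smaller than $1/T$ cannot confuse the two kinds of crossings. Hence there is a
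constant $C_0\ge2$ with the following property.
\begin{itemize}
\item[($*$)] Let $\rho_*\le\rho\le T^{-2}$, and consider two flights on the
same sheet. Suppose that their initial points are $\rho$-close, or that their
orbits contain $\rho$-close points over $\{\rr\ge2r\}$. Then their initial
points, their terminal points and their durations differ by at most $C_0\rho$.
\end{itemize}

\emph{Step 3: the ends of a block nearly determine its sheets.} Call $m$
successive flights of a ray in the family a \emph{block}. We claim that among
the blocks with given initial and terminal points at most two sequences of
sheets occur.

Suppose that three blocks with the same ends have different sequences of
sheets. The ends of their flights and of the reversed flights form an
$\iota$-invariant set of at most $6m+6$ points. For each $j\le J$ choose
$\rho_j\in[e^{-2b_j},e^{-b_j}]$ such that no distance between two of these
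points lies in $(\rho_j,C_0\rho_j]$. This is possible because there are
$O(m^2)$ distances and $b_j\ge m^3$. Since $b_0=n^{o(1)}$, we have
$\rho_*\le\rho_0<\dots<\rho_J\le T^{-2}$. Being $\rho_j$-close is an
equivalence relation on our set of points.

Define a graph $G_j$ as follows. Its vertices are the equivalence classes,
taken modulo $\iota$. Its oriented edges are the flights of the three blocks
and their reverses, where two flights are identified if they have the same
sheet and equivalent initial points. By ($*$) their terminal points are then
equivalent too, so that reversal is well defined. No edge equals its reverse,
because by (G1) the ends of a flight lie over different balls.

The natural maps $G_j\to G_{j+1}$ are immersions, i.e., they are injective on
the oriented edges that leave a given vertex. Indeed, the initial points of two
such edges are equivalent either directly or after applying $\iota$. If the
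edges are identified in $G_{j+1}$, the second case is excluded, as
$\dist(z,\iota z)\ge c$ on $\Sigma$. For the same reason the three blocks are
walks in $G_0$ that do not backtrack. They are distinct, and they have the same
length and the same ends. In a connected graph with first Betti number at most
one there are at most two such walks. So $G_0$ is a connected graph with at
most $3m$ edges whose first Betti number is at least two.

Lemma~\ref{lem:graph} of appendix~\ref{app:graph} now provides an index $j<J$
and two closed walks in $G_j$, with a common base vertex and lengths at most
$6m$. In $G_{j+1}$ the first walk traverses some edge exactly once, and the
second traverses exactly once an edge that the first one avoids. Start at a
point $z$ that represents the base vertex. Follow the flights of each walk with
true orbits, applying $\iota$ at the vertices where necessary. This gives two
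chains that stay within $e^{Cm}\rho_j\le e^{-mb_{j+1}/2}$ of the flights and
return to $z$ with this accuracy.

The arcs that correspond to the two distinguished edges have the isolation
properties required of a $b_{j+1}$-knot. Otherwise ($*$) would show that the
flight in question and another flight of the respective walks, or its reverse,
have initial points within $2C_0e^{-3b_{j+1}}\le\rho_{j+1}$ of each other. They
would then be identified in $G_{j+1}$. We have thus found a $b_{j+1}$-knot,
which is impossible on $\cG_n$. This proves the claim.

\emph{Step 4: the classes.} Cut each ray into consecutive blocks. Record the
number of flights, the sheets $s_k$, the points $z_0,z_m,z_{2m},\dots$, and the
time of the passage near $z_0$ up to an error $c\min(\theta,\tau)$. By Step~3
the number of possible records is at most
\[
 C\,T\,2^m\,(2|\cZ|)^{T/m+1}=e^{O(n/\log n)} .
\]
For two rays with the same record, ($*$) shows that all corresponding points
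$z_k$ and all corresponding durations differ by at most $C_0^{m+1}\rho_*$.
Since $TC_0^{m+1}\rho_*=o(1)$, the two rays stay $\theta$-close from the first
recorded passage to the last. If $\rr(p_t)\ge r_5$, both are engaged in
corresponding flights at step $t$, and so they lie on the same sheet. By (G1)
only boundedly many steps precede the first or follow the last recorded
passage.
\end{proof}

\section{Time evolution beyond the Ehrenfest time}
\label{sec:long}

We now prove that waves which approach a ball on different sheets are
incoherent in time average. The radii and the time step are those of
section~\ref{sec:rays}. It will suffice to consider
\[
 \hbar\in\mathbb H=\{j^{-1/2}:j\in\mathbb N\},\qquad
 n=\lfloor\tfrac12|\log\hbar|\rfloor,\qquad T=Kn,
\]
with $K$ arbitrary but fixed. Level $n$ then has amplitude of order
$\hbar^{1/2}$ and varies on the scale $\ell_n=\hbar^{o(1)}$. We abbreviate
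$U=U(\tau)$.

Coherence is measured by an operator $A=\Op(a)$, where the symbol $a$ is
hermitian, has vanishing diagonal entries, and is compactly supported in the
incoming region
\begin{equation}\label{eq:incoming}
 \{\,r<\rr<r_1,\ \ \tfrac12<|\xi|<2,\ \
 \tfrac{d}{dt}\,\rr\circ\Phi^t|_{t=0}<0\,\}.
\end{equation}

Choose a partition of unity $\psi_k$ on a neighbourhood of $\{|\xi|\le2\}$ that
is bounded in $S_{1/4}$ and subordinate to balls of radius $\hbar^{1/4}$, whose
centres $p^k$ are $c\hbar^{1/4}$-separated. A \emph{cell} is a pair
$\mathsf c=(k,\sigma)$, and we put $\Psi_{\mathsf c}=\Op(\psi_k)P_\sigma$. Let
$\Pi$ be the sum of the $\Psi_{\mathsf c}$ over those cells for which
$\supp\psi_k$ meets $\{||\xi|^2+V_\sigma^{(n)}-1|\le\hbar^{1/4}\}$. This
operator does not depend on level $n$, and
\begin{equation}\label{eq:Pi}
 \|\Pi\|_\HS^2\le C\hbar^{-d},\qquad \|\Pi\psi-\psi\|=o(1)
\end{equation}
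uniformly for unit vectors $\psi$ that satisfy \eqref{eq:window}. The second
relation is the elliptic estimate in $S_{1/4}$, applied to
$(-\hbar^2\Delta+V^{(n)}_\sigma-1)P_\sigma\psi=O(\hbar^{1/2})$.

The object to be estimated is the weighted propagator
\[
 F(\zeta)=(Ue^{\zeta A})^T\,\Pi,\qquad\zeta\in\mathbb C .
\]
We decompose it according to the sheets that are visited outside the balls. A
smooth cutoff has a transition zone in which this information is ambiguous. To
make the ambiguity harmless we average over many cutoffs. Given
$Q\in\mathbb N$, let $\chi_1,\dots,\chi_Q$ be smooth functions of $\rr$ that
increase from $0$ to $1$ within pairwise disjoint closed subintervals of
$(r_6,r_7)$. The $3Q$ operators
\[
 R_{q,\pm}=Q^{-1}\chi_qP_\pm,\qquad R_{q,0}=Q^{-1}(1-\chi_q)
\]
add up to the identity. Calling their indices \emph{letters}, we have
$F=\sum_wF_w$, where $w$ runs through the words of length $T$ and
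\[
 F_w(\zeta)=R_{w_T}Ue^{\zeta A}\cdots R_{w_1}Ue^{\zeta A}\,\Pi .
\]
The sum of the squared norms of these terms can be bounded for every
realisation of the potential. The important point is that the exponent is
quadratic in $\zeta$.

\begin{lemma}\label{lem:diag}
There are $s_0,C_1>0$, independent of $K$ and $Q$, such that for fixed
$s\in(0,s_0]$, for $|\zeta|=s$ and for small $\hbar$
\[
 \sum_w\|F_w(\zeta)\|_\HS^2\le C\hbar^{-d}\,Q^{-T}e^{C_1s^2T}.
\]
\end{lemma}

\begin{proof}
Define $\cE(X)=Q\sum_\kappa U^*R_\kappa XR_\kappa U$, the sum being over all
letters. This map preserves positivity. It satisfies $\cE(1)\le1$, because
$\chi_q^2+(1-\chi_q)^2\le1$. In particular it does not increase the norms of
selfadjoint operators.

If $X$ has an off-diagonal symbol, the sum over $\kappa$ multiplies the
principal symbol by $Q^{-1}\sum_q(1-\chi_q)^2$, which vanishes for
$\rr\ge r_7$. The conjugation with $U$ then moves the support backwards along
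the flow. By convexity the backward orbits from $\supp a$ reach
$\{\rr\ge r_7\}$ after boundedly many steps. Until then they stay over
$\{r<\rr<2r\}$, where $\cH=-\hbar^2\Delta$. Hence $\cE^{t_0}(A)=O(\hbar)$ for
some $t_0$ that is independent of $Q$.

Put $G=\sum_{t<t_0}\cE^t(A)$, so that $A+\cE(G)=G+O(\hbar)$, and
$Y=1+2(\operatorname{Re}\zeta)G$. For small $s$ we have $\frac12\le Y\le2$. The
map $\mathcal T(X)=e^{\bar\zeta A}\cE(X)e^{\zeta A}$ preserves positivity, and
\[
 \mathcal T(Y)\le e^{\bar\zeta A}\bigl(1+2(\operatorname{Re}\zeta)\cE(G)\bigr)
 e^{\zeta A}=Y+O(s^2)+O(\hbar)\le(1+C_1s^2)Y .
\]
It follows that $\mathcal T^T(1)\le4e^{C_1s^2T}$. It remains to take the trace
in $\sum_wF_w^*F_w=Q^{-T}\Pi^*\mathcal T^T(1)\Pi$ and to use \eqref{eq:Pi}.
\end{proof}

The next lemma says that the $F_w$ are almost orthogonal with respect to the
expectation $\mathbb E_n$ over the variables of level $n$.

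\begin{lemma}\label{lem:orth}
Fix $K$ and $Q$. Uniformly on $\cG_n$ and for $|\zeta|\le1$,
\[
 \mathbb E_n\|F(\zeta)\|_\HS^2\le(Q+1)^Te^{o(n)}\sum_w\mathbb E_n
 \|F_w(\zeta)\|_\HS^2+O(\hbar^\infty).
\]
\end{lemma}

\begin{proof}
We shall locate the Fourier transform of $F_w$ with respect to the level $n$
variables $\omega=(\omega_\nu)$. Since $T=O(|\log\hbar|)$, factors $C^T$ are
powers of $\hbar^{-1}$ and do not affect errors of size $O(\hbar^\infty)$.

\emph{Step 1: expansion into rays.} Let $\Phi^t_\sigma$ again be the flows of
$V^{(n)}$. During one step they differ from those of $V$ by
$O(\hbar^{1/2-o(1)})$. We say that the cell $(k',\sigma')$ \emph{follows}
$(k,\sigma)$ if $\dist(p^{k'},\Phi_\sigma^\tau p^k)\le C\hbar^{1/4}$, with $C$
large, and if $\sigma'=\sigma$ unless $\rr(p^k)\le(r_1+r_2)/2$. When the last
inequality holds, the step takes place in the region where $V=0$. Otherwise it
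avoids the supports of $\alpha$ and $a$. Moreover, $e^{\zeta A}-1$ is a
pseudodifferential operator with microsupport in $\supp a$. Egorov's theorem
therefore gives in both cases
\[
 R_\kappa Ue^{\zeta A}\Psi_{\mathsf c}
 =\sum_{\mathsf c'\text{ follows }\mathsf c}
 \Psi_{\mathsf c'}R_\kappa Ue^{\zeta A}\Psi_{\mathsf c}+O(\hbar^\infty)
\]
for cells near the energy surfaces. By iteration,
$F_w=\sum_\gamma F_{w,\gamma}+O(\hbar^\infty)$ in Hilbert--Schmidt norm, with
\[
 F_{w,\gamma}=\Psi_{\mathsf c_T}R_{w_T}Ue^{\zeta A}\Psi_{\mathsf c_{T-1}}
 \cdots R_{w_1}Ue^{\zeta A}\Psi_{\mathsf c_0}.
\]
Here $\gamma$ runs through the $\hbar^{-O(1)}$ sequences of cells that begin
with a cell of $\Pi$ and in which each cell follows its predecessor. Along such
a sequence the energy drifts by $O(T\hbar^{1/4})$. After the centres are
projected radially to the energy surfaces, $\gamma$ thus becomes a ray
$(p_t,\sigma_t)$ in the sense of section~\ref{sec:rays}.

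We call $\gamma$ \emph{compatible} with $w$ if for each $t\ge1$ either
$w_t=(q,0)$ and $p_t$ is $\hbar^{1/8}$-close to $\supp(1-\chi_q)$, or
$w_t=(q,\sigma_t)$ and $p_t$ is $\hbar^{1/8}$-close to $\supp\chi_q$. All other
terms $F_{w,\gamma}$ are $O(\hbar^\infty)$.

\emph{Step 2: the frequency of a single term.} For $\nu=(\sigma,j,a)$ write
$\partial_\nu=\partial/\partial\omega_\nu$. Then
$\partial_\nu\cH=\hbar\Lambda\varphi_\nu P_\sigma$, where
$\Lambda=\ve^2e^{-n}/\hbar$ is of order $\hbar^{-1/2}$. Let $N_{\nu,t}$ be the
contribution of step $t$ to \eqref{eq:occ}. We claim that for every $l\ge1$
\begin{equation}\label{eq:onestep}
 \|(\partial_\nu+i\Lambda N_{\nu,t})^l\,Ue^{\zeta A}\Psi_{\mathsf c_t}\|
 \le C_l(\Lambda\hbar^{1/8})^l .
\end{equation}
The $l$-th derivative of a propagator with respect to $\omega_\nu$ is
$O(\Lambda^l)$. By interpolation, the errors of size $O(\hbar^\infty)$ in the
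following replacements therefore keep this size under differentiation.

If $\rr(p_t)\le r_3$ or $\sigma_t\ne\sigma$, then $N_{\nu,t}=0$, and the
operator in \eqref{eq:onestep} is independent of $\omega_\nu$ modulo
$O(\hbar^\infty)$. In the remaining case we may omit $e^{\zeta A}$ and replace
$U(s)$ by the propagator of the scalar operator $-\hbar^2\Delta+V_\sigma$.
Duhamel's formula then gives
\[
 (\partial_\nu+i\Lambda N_{\nu,t})U=-i\Lambda UZ,\qquad
 Z=\int_0^\tau U(s)^*\varphi_\nu U(s)\,ds-N_{\nu,t}.
\]
By Egorov's theorem $Z$ and its $\omega_\nu$-derivatives are pseudodifferential
operators, microlocally on $\{|\xi|\le2\}$, and each derivative of their
symbols is $O(\hbar^{-o(1)})$. Within distance $O(\hbar^{1/4})$ of the cell the
symbol of $Z$ is $O(\hbar^{1/4-o(1)})$, by the definition of $N_{\nu,t}$. There
it hence belongs to $\hbar^{1/8}S_{1/4}$. Now
$(\partial_\nu+i\Lambda N_{\nu,t})^lU$ equals $U$ times a linear combination of
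products of factors $\Lambda\partial_\nu^{j}Z$, in which the numbers $j+1$ add
up to $l$. When such a product is applied to $\Psi_{\mathsf c_t}$, a factor
with $j=0$ contributes $O(\Lambda\hbar^{1/8})$. A factor with $j\ge1$
contributes $\Lambda\hbar^{-o(1)}\le(\Lambda\hbar^{1/8})^2$. This proves
\eqref{eq:onestep}.

Let $\Theta(\omega)=\prod_\nu\vartheta(\omega_\nu)$. Then $\mathbb E_n\|X\|_\HS^2$
is the squared norm of $\Theta X$ in the space of square integrable functions
of $\omega$ with values in the Hilbert--Schmidt operators. By Leibniz' rule and
\eqref{eq:onestep}, in this norm
\[
 \|(\partial_\nu+i\Lambda N_\nu(\gamma))^l\,\Theta F_{w,\gamma}\|
 \le C_l\,\hbar^{-C}(T\Lambda\hbar^{1/8})^l,
\]
with $C$ independent of $l$. Denote by $\hat X(y)$ the Fourier transform of
$\Theta X$ with kernel $e^{i\Lambda y\cdot\omega}$, normalised to be unitary.
As $l$ is arbitrary, Plancherel's theorem shows that $\hat F_{w,\gamma}$ has
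norm $O(\hbar^\infty)$ on $\{|y_\nu-N_\nu(\gamma)|>\hbar^{1/16}\}$. There are
only $\hbar^{-O(1)}$ triples $(\nu,\gamma,w)$. Consequently
\[
 \hat F=\sum_w\mathbf 1_{Y_w}\hat F_w+O(\hbar^\infty),\qquad
 Y_w=\bigcup_{\gamma\text{ compatible with }w}
 \bigl\{y:\ \max_\nu|y_\nu-N_\nu(\gamma)|\le\hbar^{1/16}\bigr\}.
\]

\emph{Step 3: the overlap of the sets $Y_w$.} Fix $y$. Since
$2\hbar^{1/16}\le e^{-n/10}$, Proposition~\ref{prop:count} applies to the rays
with $\max_\nu|y_\nu-N_\nu(\gamma)|\le\hbar^{1/16}$. We take $\theta$ much
smaller than $r_6-r_5$ and than the distances between the transition intervals
of the $\chi_q$. Consider one class and a step $t$ with $C\le t\le T-C$. With
at most one exception, each $\chi_q$ is identically $0$ or identically $1$ near
the points $p_t$ of all rays in the class. If some $\chi_q$ is not identically
$0$ there, the sheet $\sigma_t$ is the same for all these rays. Hence each $q$
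admits only one compatible letter, except for at most one $q$ that admits two.
So at most $C(Q+1)^T$ words are compatible with some ray of the class.

It follows that $y$ lies in at most $(Q+1)^Te^{o(n)}$ of the sets $Y_w$. The
lemma results from the Cauchy--Schwarz inequality at each $y$ and from
Plancherel's theorem.
\end{proof}

The Hilbert--Schmidt norm costs a fixed power of $\hbar$. This loss becomes
negligible for large $K$, and for that reason the following estimate has no
exceptional states.

\begin{prop}\label{prop:incoherent}
Let $a$ be as above and $\beta>0$. There is $K$ such that almost surely, for
all sufficiently small $\hbar\in\mathbb H$ and all unit vectors $\psi$ that
satisfy \eqref{eq:window},
\[
 \frac1T\sum_{t<T}\langle U^t\psi,AU^t\psi\rangle\le\beta .
\]
\end{prop}

\begin{proof}
Let $s\le\min(s_0,1)$ and choose $K,Q\ge s^{-2}$. Then $(1+1/Q)^T\le e^{s^2T}$
and $\hbar^{-1}\le e^{3s^2T}$. Lemmas~\ref{lem:diag} and~\ref{lem:orth} give
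\[
 \mathbb E\bigl(\mathbf 1_{\cG_n}\|F(\zeta)\|_\HS^2\bigr)\le e^{C_2s^2T},
 \qquad|\zeta|=s,
\]
for small $\hbar$, with $C_2$ independent of $s$. By Cauchy's formula the mean
square over this circle controls the supremum over $|\zeta|\le s/2$. We apply
Markov's inequality, allowing a probability $\hbar^3$ of failure. This is
summable over $\mathbb H$. Together with \eqref{eq:BC}, the Borel--Cantelli
lemma shows that almost surely
\[
 \sup_{|\zeta|\le s/2}\|F(\zeta)\|\le e^{C_3s^2T}
\]
for all small $\hbar\in\mathbb H$, again with $C_3$ independent of $s$.

Given $\psi$, the function $f(\zeta)=\log(\|F(\zeta)\psi\|/\|\Pi\psi\|)$ is
subharmonic. By \eqref{eq:Pi} it is at most $C_3s^2T+1$ for $|\zeta|\le s/2$.
It vanishes on the imaginary axis, where $Ue^{\zeta A}$ is unitary. In the
right half of the disc, the harmonic measure of the semicircle at a real point
$x$ is $\frac4\pi\arctan(2x/s)$. Therefore
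\[
 f(x)\le\frac{8x}{\pi s}\,(C_3s^2T+1),\qquad 0\le x\le s/2 .
\]
On the other hand, the derivative of $f$ at $0$ along the real axis equals
\[
 \|\Pi\psi\|^{-2}\sum_{t<T}\langle U^t\Pi\psi,AU^t\Pi\psi\rangle .
\]
In view of \eqref{eq:Pi}, the average in the proposition is at most
$8C_3s/\pi+o(1)$. This is less than $\beta$ if $s$ is small.
\end{proof}

\section{Quantum unique ergodicity}
\label{sec:QUE}

Incoherence before and after the coupling will force the two sheets to carry
the same measure on $\cO$. Together with Proposition~\ref{prop:rigid} this
leads to our main result.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be any closed connected Riemannian manifold of dimension $d\ge2$.
Let $\alpha_0$ and $v$ fulfil (H0)--(H2), as is possible by
Lemma~\ref{lem:exist}, and let $\cH$ be given by \eqref{eq:H} and
\eqref{eq:model}. There is $\ve_0>0$ such that for each $\ve\in(0,\ve_0)$ the
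following holds almost surely. For every sequence $\hbar\to0$, all unit vectors
$\psi_\hbar$ with $\|(\cH-1)\psi_\hbar\|\le\hbar^{1/2}$, all times with
$t_\hbar/|\log\hbar|\to\infty$, and every smooth, compactly supported matrix
valued symbol $a$,
\[
 \lim_{\hbar\to0}\frac1{t_\hbar}\int_0^{t_\hbar}
 \langle U(t)\psi_\hbar,\Op(a)U(t)\psi_\hbar\rangle\,dt=\mathrm M(a).
\]
\end{theorem}

\begin{proof}
We first specify the event of probability one. Take a sequence of choices of
the radii for which $r_1\to2r$. For each of them take a countable set of
hermitian off-diagonal symbols supported in \eqref{eq:incoming} that is dense
among such symbols in the supremum norm. We require the conclusion of
Proposition~\ref{prop:incoherent} for all of these and for all rational
$\beta>0$. We also require that
\begin{equation}\label{eq:null}
 \{x:\ \rr(x)\ge2r,\ V_+(x)=V_-(x)\}\quad\text{has volume zero.}
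\end{equation}
This holds almost surely by Fubini's theorem, since $V_+(x)-V_-(x)$ has a
continuous distribution whenever $\rr(x)>2r$.

The assumption on $\psi_\hbar$ is preserved by $U(t)$. By subdividing the time
interval we may therefore suppose that $t_\hbar\le\log^2\hbar$. We may also
suppose that $\hbar\in\mathbb H$. Indeed, the nearest $\hbar'\in\mathbb H$
satisfies $|\hbar-\hbar'|=O(\hbar^3)$, and
$\hbar^2\nabla^*\nabla U(t)\psi_\hbar$ is bounded. By Duhamel's formula the
passage to $\hbar'$ changes $U(t)\psi_\hbar$ by $O(\hbar t)$. It changes
$\Op(a)$ by $o(1)$, and \eqref{eq:window} holds for $\hbar'$. It remains to
identify an arbitrary limit measure $\mu$ in \eqref{eq:mu}.

We apply Proposition~\ref{prop:incoherent} to the vectors $U(t)\psi_\hbar$ and
average over $t\in[0,t_\hbar]$. Since $T=o(t_\hbar)$, this gives
$\int\tr(a\,d\mu)\le0$ for all hermitian off-diagonal $a$ supported in
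\eqref{eq:incoming}. The same is true for $-a$. Hence $\mu_{+-}$ vanishes at
all incoming points over $\{r<\rr<2r\}$. As $\cH$ is real, the vectors
$\overline{U(t_\hbar)\psi_\hbar}$ are admissible as well, and their limit
measure is $\iota_*\bar\mu$. So $\mu_{+-}$ also vanishes at the outgoing
points.

By Lemma~\ref{lem:mu}(iii), $\mu$ induces matrix valued measures
$\mu^{\rm in}$ and $\mu^{\rm out}$ on the space of chords, which describe it
before and after the coupling. They are related by
\[
 \mu^{\rm out}=e^{-\phi\mathsf J}\mu^{\rm in}e^{\phi\mathsf J},\qquad
 \phi=\int_{\text{chord}}\alpha\ \in(-\tfrac\pi2,\tfrac\pi2).
\]
We have just seen that both are diagonal. The off-diagonal entry of this
relation therefore reads $\sin(2\phi)\,(\mu^{\rm in}_{++}-\mu^{\rm in}_{--})=0$.
Thus $\mu^{\rm in}$ is scalar on the chords that make up $\cO$, and
$\mu^{\rm out}=\mu^{\rm in}$ on all chords. Consequently the restriction of
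$\mu_{\sigma\sigma}$ to $\{\rr>r\}$ continues along the chords to a
$\Phi_\sigma^t$-invariant measure $\nu_\sigma$ on $\Omega_\sigma$, and
$\nu_+=\nu_-$ on $\cO$.

Proposition~\ref{prop:rigid} yields $\nu_\pm=cL_\pm$. In particular
$\mu^{\rm in}$ is scalar on all chords. It is then unaffected by parallel
transport, so that $\mu=c\diag(L_+,L_-)$ over $\{\rr<2r\}$. Over $\{\rr\ge2r\}$
the diagonal entries of $\mu$ are $cL_\pm$. By positivity $\mu_{+-}$ is carried
by $\Omega_+\cap\Omega_-$ and is absolutely continuous with respect to $L_+$.
Because of \eqref{eq:null} it vanishes there too. Finally,
Lemma~\ref{lem:mu}(i) determines $c$.
\end{proof}

For stationary states the time average can be dropped. To state the result also
without a semiclassical parameter, put $\varrho_\pm=1-V_\pm$,
$\varrho=\diag(\varrho_+,\varrho_-)$ and
\[
 \mathcal P=\varrho^{-1/2}\,\nabla^*\nabla\,\varrho^{-1/2}.
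\]
This is a selfadjoint elliptic differential operator with smooth real
coefficients. As $\ve\to0$ they converge in $C^\infty$ to those of
$-\Delta\oplus-\Delta$. The Liouville measures that belong to the eigenvalues
$|\xi|^2/\varrho_\pm$ of its principal symbol are $\varrho_\pm L_\pm$.

\begin{cor}\label{cor:QUE}
Under the assumptions of Theorem~\ref{thm:main} the following holds almost
surely.
\begin{itemize}
\item[(i)] If $\|\psi_\hbar\|=1$, $|E_\hbar-1|\le\frac12\hbar^{1/2}$ and
$\|(\cH-E_\hbar)\psi_\hbar\|=o(\hbar/|\log\hbar|)$, then
$\langle\psi_\hbar,\Op(a)\psi_\hbar\rangle\to\mathrm M(a)$ for all smooth,
compactly supported $a$.
\item[(ii)] The operator $\mathcal P$ is quantum uniquely ergodic, and so is
$\mathcal P+B$ for every bounded selfadjoint $B$. That is, for every sequence
of normalised eigenfunctions $u_j=(u_{j,+},u_{j,-})$ with eigenvalues
$k_j^2\to\infty$, the semiclassical measure on the scale $\hbar=1/k_j$ is the
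normalised multiple of $\diag(\varrho_+L_+,\varrho_-L_-)$. In particular,
\[
 |u_{j,\pm}|^2\,d\mathrm{vol}\ \rightharpoonup\
 \frac{\varrho_\pm^{d/2}\,d\mathrm{vol}}
 {\int_M(\varrho_+^{d/2}+\varrho_-^{d/2})\,d\mathrm{vol}} .
\]
\end{itemize}
\end{cor}

\begin{proof}
For (i) choose $t_\hbar$ with $t_\hbar/|\log\hbar|\to\infty$ and
$t_\hbar\|(\cH-E_\hbar)\psi_\hbar\|/\hbar\to0$. Then
$U(t)\psi_\hbar=e^{-itE_\hbar/\hbar}\psi_\hbar+o(1)$ for $t\le t_\hbar$, and
Theorem~\ref{thm:main} applies. In (ii) the functions $\varrho^{-1/2}u_j$
satisfy $(\cH-1)\varrho^{-1/2}u_j=O(\hbar^2)$ with $\hbar=1/k_j$, so that (i)
applies after normalisation.
\end{proof}

\begin{rem}
Two components are needed for Theorem~\ref{thm:main} and
Corollary~\ref{cor:QUE}(i). If a surface has a non-degenerate elliptic closed
geodesic, then so has every nearby metric, and such a geodesic carries
quasimodes with discrepancy $O(\hbar^{3/2})$ \cite{Ral76}. In our operators
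each of the flows $\Phi_\pm^t$ retains these orbits; only the branching
prevents waves from staying near them. For the same reason the result says
nothing about the conjecture of \cite{RS94} for scalar Laplacians.
\end{rem}

\begin{rem}
For principal symbols with separated eigenvalues, \cite[section 5]{BG04} leaves
open whether eigenvectors localise on single sheets or spread over all of them
in proportion to their volumes. For the present operators, whose sheets touch,
the second alternative holds without exceptions:
$\|P_\pm\psi_\hbar\|^2\to L_\pm(\Omega_\pm)/(L_+(\Omega_+)+L_-(\Omega_-))$.
\end{rem}

\section*{Appendices}
\appendix

\section{Existence of the coupling and of the separating potential}
\label{app:exist}

Here we prove Lemma~\ref{lem:exist}.

\emph{Conditions (H0) and (H1).} Let $r$ be small. Take a maximal
$r/10$-separated subset of $M$ and fix normal coordinates $y$ at each of its
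points. Independently for each point, mark it with probability $1/2$ and give
it a uniformly distributed index $k\in\{1,\dots,d\}$. Keep a marked point if no
other marked point lies within distance $20r$. A given point is kept with a
given index with probability at least $c>0$, where $c$ does not depend on $r$.
These events are independent for points that are mutually more than $40r$
apart. The points that are kept are the centres $c_i$. Near a centre with index
$k$ we put $\alpha_0=\beta(|y|/r)\,dy_k$, where $\beta\ge0$ is smooth, equal to
one on $[0,1/2]$, and supported in $[0,1)$. Then (H0) holds.

An orbit segment of duration $\delta$ passes within $r/10$ of at least $c'/r$
points of the separated set that are mutually more than $40r$ apart. Near each
of them some coordinate satisfies $|\dot y_k|\ge d^{-1/2}$. Suppose that one of
these points is kept with the corresponding index. Then every segment whose
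initial point is $r^2$-close to that of the given one meets $\{|y|<r/2\}$ on a
chord along which $\dot y_k$ does not vanish. It therefore meets
$\cO\cap\{\rr<r\}$. The probability that no such point is kept is at most
$(1-c)^{c'/r}$. An $r^2$-net in $S$ has $O(r^{-4d})$ points. For small $r$,
(H1) hence holds with positive probability.

\emph{Condition (H2).} By (H1) and compactness we can cover $S$ by finitely
many open sets $O$, for each of which there are times
$t_k\in[2k\delta,(2k+1)\delta]$, $0\le k\le4d$, with
$\Phi^{t_k}(\overline O)\subset\cO$. We use all the triples $(O,t_{k-1},t_k)$,
and write $X^{(k)}$, $q^{(k)}$ for the associated objects. They depend linearly
on $v\in C_0^\infty(\{\rr>2r\})$. Fix $p\in\overline O$ and a unit covector
$\eta\in T_p^*S$ with $\eta(X_0)=0$. We claim that both of the maps
\begin{equation}\label{eq:maps}
 v\mapsto\bigl(\eta(X^{(k)})\bigr)_{1\le k\le4d},\qquad
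 v\mapsto\bigl(q^{(k)}(p,\eta)\bigr)_{1\le k\le4d}
\end{equation}
are onto $\mathbb R^{4d}$.

The geodesic through $p$ is embedded up to time $t_{4d}$, and during each
interval $(t_{k-1},t_k)$ it visits $\{\rr>2r\}$. A function $v$ supported near
a point of such a visit affects only the $k$-th components. It thus suffices to
make these non-zero. Up to sign, $\eta$ is the symplectic dual of a vector
$Y\in T_pS$ that is not a multiple of $X_0$. Let $Y'$ be the metric dual of
$\eta$, which is not a multiple of $X_0$ either. The normal Jacobi fields $J$
and $J'$ determined by $Y$ and $Y'$ have only isolated zeros. If $v$ vanishes
along the geodesic, then
\[
 \eta(X^{(k)})=\pm\int_{t_{k-1}}^{t_k}dv(J)\,dt .
\]
If $v$ vanishes to second order along it, then $X^{(k)}(p)=0$, and
linearisation at $p$ gives
\[
 q^{(k)}(p,\eta)=\pm\int_{t_{k-1}}^{t_k}(\operatorname{Hess}v)(J,J')\,dt .
\]
The normal derivatives of $v$ can be prescribed freely, and for any two
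non-zero vectors there is a symmetric bilinear form that does not vanish on
them. Both expressions can therefore be made non-zero, which proves the claim.

By compactness the maps \eqref{eq:maps} are already onto on one
finite-dimensional space of functions $v$, simultaneously for all $O$ and all
$(p,\eta)$. The pairs $(p,\eta)$ form a manifold of dimension $4d-4<4d$. By
Sard's theorem, for almost every $v$ in this space neither of the two vectors
in \eqref{eq:maps} vanishes at any $(p,\eta)$. This is (H2). \qed

\section{A property of sequences of graph immersions}
\label{app:graph}

Graphs are finite and may have multiple edges. The \emph{rank} of a connected
graph is its first Betti number, and a walk is \emph{reduced} if it does not
backtrack. An immersion maps reduced walks to reduced walks, and so it is
injective on fundamental groups \cite{Sta83}. The image of a connected graph of
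rank at least two thus has rank at least two. Furthermore, the image of a graph
without vertices of degree one has no such vertices.

\begin{lemma}\label{lem:graph}
There is a constant $C$ with the following property. Let
$G_0\to G_1\to\dots\to G_J$ be immersions, where $G_0$ is connected, has rank
at least two and has at most $m$ edges, and let $J\ge C\log^4m$. Then for some
$j<J$ there are two closed walks in $G_j$, with a common base vertex and
lengths at most $2m$, whose images in $G_{j+1}$ behave as follows. The first
traverses some edge exactly once, and the second traverses exactly once some
edge that the first one avoids.
\end{lemma}

\begin{proof}
A non-increasing sequence of $J$ integers in $[1,2m]$ has a run of at least
$cJ/\log m$ consecutive terms that agree up to a factor $1.1$. We use this
observation three times.

First apply it to the least number of edges in a connected subgraph of $G_j$ of
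rank at least two. Take a minimal such subgraph at the beginning of the run,
and let $\Gamma_j$ be its images along the run. They have no vertices of degree
one, and we claim that they have rank exactly two. Otherwise $\Gamma_j$ would
contain a connected subgraph of rank three without vertices of degree one. That
subgraph consists of at most six maximal unbranched paths. Deleting the longest
leaves a component of rank at least two with at most $5/6$ of the edges, which
contradicts the choice of the run.

Next pass to a shorter run on which the length of a shortest cycle in
$\Gamma_j$ is constant up to a factor $1.1$. A shortest cycle $Z$ at the
beginning of this run stays embedded along the run. For if two of its vertices
were identified, the shorter part between them would become a closed reduced
walk, and this would contain a cycle of length at most $|Z|/2$.

Each $\Gamma_j$ now consists of $Z$ together with either a path that has both
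ends on $Z$, or a second cycle that is disjoint from $Z$ and joined to it by a
stem. Let $w_j$ be the walk that traverses the path, or that runs along the
stem, once around the second cycle, and back. Its image in $\Gamma_{j+1}$ is
reduced and has both ends on $Z$. By local injectivity its first and last edges
do not belong to $Z$. The image therefore contains at least one excursion from
$Z$, and every excursion has length at least $|w_{j+1}|$. So the lengths
$|w_j|$ do not increase. We pass to a third run, on which they agree up to a
factor $1.1$. There the image of $w_j$ is a single excursion.

If $\Gamma_{j+1}$ is of the first kind, this excursion traverses the path
exactly once. If it is of the second kind, the excursion winds $k\ge1$ times
around the second cycle, and for $k=1$ it traverses that cycle exactly once.
In these cases the cycle $Z$ and the walk $w_j$, closed up along $Z$, have the
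required properties.

It remains to exclude that $k\ge2$ at every step of the run. Then all graphs
after the first are of the second kind. The second cycle of each covers that of
its successor $k$ times, so that its length is at least halved in every step.
This is impossible if the run has more than $\log_2m+2$ terms, which is the
case when $C$ is large.
\end{proof}

\end{document}
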